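# Suprema of mutually dark equivalence relations inside the Ershov hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Mustafa, San Mauro, Sorbi and Yamaleev proved that mutually dark $\Delta^0_2$ equivalence relations have no supremum in $\Delta^0_2$ under computable reducibility. We determine when the stronger statement holds that they have no supremum in their own level of the Ershov hierarchy. With standard notations at limit ordinals, it holds for $\Sigma^{-1}_\gamma$ exactly when $\gamma$ is $1$, $2$, $3$ or an infinite power of $\omega$. It holds for the $\omega$-c.e. relations, and it fails for every $\Pi^{-1}_\gamma$ with $\gamma\ge2$. We also answer the question posed by those authors: every level $\Sigma^{-1}_a$ properly contains an incomparable pair with a supremum in that level. The pair can have a supremum in $\Delta^0_2$ if and only if $|a|\ge3$.

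## 1. Introduction

Equivalence relations have domain $\omega$. We write $R\le S$ if there is a computable $f$ with $xRy\Leftrightarrow f(x)Sf(y)$, and $R\oplus S$ for the disjoint sum, with $R$ on the even numbers. A relation is *infinite* if it has infinitely many classes, and *finite* otherwise. A *transversal* is a set of pairwise inequivalent numbers.

An infinite relation is *light* if it has an infinite c.e. transversal, and *dark* otherwise. Infinite relations $R,S$ are *mutually dark* if neither has an infinite transversal that is c.e. in the other.

A *supremum of $R,S$ in a class $\Gamma$* is an upper bound in $\Gamma$ that reduces to every upper bound in $\Gamma$. All our classes are closed under $\oplus$ and downwards under $\le$. Hence, if $R,S\in\Gamma\subseteq\Gamma'$, a supremum in $\Gamma'$ is also a supremum in $\Gamma$. Nonexistence of a supremum is therefore a stronger statement in a smaller class.

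### Previous results

* Andrews and Sorbi [2] proved that incomparable dark c.e. relations have no supremum among the c.e. relations, while some incomparable light c.e. relations have one.
* Bazhenov, Mustafa, San Mauro, Sorbi and Yamaleev [3] constructed mutually dark pairs properly in every Ershov level except $\Pi^{-1}_1$, which contains no dark relation. They proved that such pairs have no infimum, and no supremum in $\Delta^0_2$ (Theorem 4.6, Lemma 4.9, Theorem 5.1). They also constructed one mutually dark $\omega$-c.e. pair with no supremum among the $\omega$-c.e. relations (Theorem 5.5). They asked for which $a$ there are properly $\Sigma^{-1}_a$ relations with a supremum in $\Sigma^{-1}_a$ (Question 1).
* Andrews, Belin and San Mauro [1] weakened the hypothesis on the pair. Write $R\le_F S$ if there is a computable set $A$ such that $R{\restriction}A\le S$ and $R{\restriction}\overline A$ is finite. They proved that $\le_F$-incomparable relations have no supremum among *all* equivalence relations. They also found incomparable infinite relations that do have one (Theorem 2.8).

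The general nonexistence proofs in [1] and [3] build upper bounds using an oracle at least as strong as $\emptyset'$. They do not decide what happens inside a given level.

### New results

Call a notation $a\in\mathcal O$ *standard* if natural (Hessenberg) sum and left subtraction are computable on the notations below $a$, whenever the result is below $|a|$. Every computable ordinal has a standard notation (Section 2).

**Theorem A.** Let $a$ be a notation for $\gamma\ge1$.

1. Assume that $a$ is standard if $\gamma$ is a limit ordinal. If $\gamma\in\{2,3\}$ or $\gamma=\omega^\beta$ for some $\beta\ge0$, then no mutually dark pair in $\Sigma^{-1}_a$ has a supremum in $\Sigma^{-1}_a$. For every other $\gamma$, there are mutually dark, properly $\Sigma^{-1}_a$ relations $R,S$ with supremum $R\oplus S$ in $\Sigma^{-1}_a$.
2. No mutually dark $\omega$-c.e. pair has a supremum among the $\omega$-c.e. relations.
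3. If $\gamma\ge2$, there are mutually dark $R,S\in\Pi^{-1}_a$ with supremum $R\oplus S$ in $\Pi^{-1}_a$. If $\gamma\ge3$, both can be properly $\Pi^{-1}_a$.
4. Let $2\le n\le m<\omega$. Some mutually dark $n$-c.e. pair has a supremum in $\Sigma^{-1}_m$ if and only if $m<4\lfloor n/2\rfloor-2$.

The nonexistence statements hold more generally for dark pairs with no infinite common lower bound. Such pairs also have no infimum.

**Theorem B.** Let $|a|\ge1$.

1. There are incomparable, properly $\Sigma^{-1}_a$ relations with a supremum in $\Sigma^{-1}_a$.
2. They can be chosen to have a supremum in $\Delta^0_2$ if and only if $|a|\ge3$. In particular, two d.c.e. relations have a supremum in $\Delta^0_2$ only if they are comparable.
3. There are $\le_F$-incomparable, properly d.c.e. relations $R,S$ with supremum $R\oplus S$ in $\Sigma^{-1}_n$ for every finite $n\ge2$.

The c.e. cases of A(1) and B(1) are from [2]. The example for $|a|\ge3$ in Theorem B adapts the example in [1].

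## 2. Preliminaries

We identify ordinals up to $\gamma=|a|$ with their notations $\le_{\mathcal O}a$. Put $\varepsilon=0$ for $\Sigma^{-1}_a$ and $\varepsilon=1$ for $\Pi^{-1}_a$. A set belongs to the level if it has a computable approximation with initial value $\varepsilon$, together with a computable *counter* for each argument. The counter starts at $\gamma$, never increases, and decreases whenever the approximation changes. These approximations, with their counters, can be listed effectively (see [3, §1.2]).

A set is *properly* in a level if it belongs to that level but not to its dual. The $n$-c.e. sets form $\Sigma^{-1}_n$, and d.c.e. means $2$-c.e. A set is $\omega$-c.e. if it has a computable approximation with a computable bound on the number of changes.

Throughout, $\Gamma$ is one of these levels, the class of $\omega$-c.e. sets, or $\Delta^0_2$. Each contains the computable sets and is closed under $m$-reducibility and under definition by computable cases.

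To obtain a standard notation for $\gamma$, present the ordinals below $\omega^{\gamma+1}$ by Cantor normal forms over a computable copy of $\gamma+1$. Natural sum, left subtraction, successor, predecessor and being a limit are computable in this presentation. Effective transfinite recursion converts its initial segment up to $\gamma$ into Kleene notations.

Suppose $f$ and $g$ reduce $R$ and $S$ to $U$. Their *matching* is
$$M=\{(x,y):f(x)\,U\,g(y)\}.$$
Clearly $M\le_m U$, and $M=\emptyset$ implies $R\oplus S\le U$. Transitivity of $U$ gives:

$(*)$ If $(c,d)\in M$ and at least one of $xRc$ and $ySd$ holds, then $(x,y)\in M$ if and only if both hold.

Finally, $\mathrm{Id}_k$ denotes congruence modulo $k$.

## 3. Nonexistence of suprema

The first lemma is known [1, §1]. We include its proof.

**Lemma 3.1.** A dark relation $T$ does not reduce to any equivalence relation $T'\supsetneq T$.

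*Proof.* Suppose $k$ is such a reduction. For $i\ge1$, $k^i(x)\,T'\,k^i(y)$ implies $xTy$. Let $C\ne D$ be $T$-classes merged in $T'$, and take $c\in C$ and $d\in D$.

By darkness, $k^i(c)\,T\,k^j(c)$ for some $i<j$, so $k^{j-i}(c)\in C$. The same argument applies to $d$. Thus there are least $m,n\ge1$ with $k^m(c),k^n(d)\in C\cup D$. Say $m\ge n$. From $k^m(c)\,T'\,k^n(d)$ we get $k^{m-n}(c)\in D$. This contradicts $C\ne D$ if $m=n$, and the minimality of $m$ otherwise. ∎

Mutually dark relations $R,S$ are dark and have no infinite common lower bound $X$. Otherwise the least elements of the $X$-classes would form an $S$-computable set. Its image under a reduction to $R$ would be an infinite $S$-c.e. transversal of $R$.

**Proposition 3.2.** Let $R,S\in\Gamma$ be dark, with no infinite common lower bound. Then they have no infimum. If $C\times D\in\Gamma$ for every $R$-class $C$ and $S$-class $D$, they have no supremum in $\Gamma$.

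*Proof.* Every $\mathrm{Id}_k$ is a lower bound and every lower bound is finite, so there is no infimum.

Suppose $T$ is a supremum in $\Gamma$. Fix reductions
$$f:R\le T,\qquad g:S\le T,\qquad h:T\le R\oplus S.$$
An infinite c.e. transversal of $R\oplus S$ would give one of $R$ or of $S$, so $T$ is dark. Let $A=\{x:h(x)\text{ is even}\}$ and $B=\overline A$. These sets are computable unions of $T$-classes.

The restriction of $R$ to $f^{-1}(B)$ reduces to both $R$ and $S$. Hence $f$ meets only finitely many classes in $B$, and so meets infinitely many in $A$. Symmetrically, $g$ meets only finitely many classes in $A$ and infinitely many in $B$. We can therefore choose a class $C\subseteq A$ missed by $g$ and a class $D\subseteq B$ missed by $f$.

Let $T'$ be $T$ with $C$ and $D$ merged. Then $f$ and $g$ are still reductions to $T'$. Using $h$, the set $C\times D$ is $m$-reducible to the product of an $R$-class and an $S$-class, so it lies in $\Gamma$. The relation $T'$ equals $C\times D$ on $A\times B$, equals $D\times C$ on $B\times A$, and equals $T$ elsewhere. Thus $T'\in\Gamma$. It follows that $T\le T'$, contradicting Lemma 3.1. ∎

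The next lemma explains why level $3$ is exceptional.

**Lemma 3.3.** Let $n\ge2$ and $r=\lfloor n/2\rfloor$. Every class of an $n$-c.e. equivalence relation is $2r$-c.e. The product of two such classes is $(4r-2)$-c.e.

*Proof.* The first claim is clear for even $n$, so let $n=2r+1$. Speed up an $n$-c.e. approximation to the relation $E$ so that $E_s$ is an equivalence relation on $[0,s]$ for each $s\ge1$. Fix $c$.

Say that $y$ is *exhausted* at stages $s_1<\dots<s_n$ if $s_1\ge\max(y,c,1)$ and the values $E_{s_i}(y,c)$ are $1,0,1,\dots,0,1$. Any pair showing this pattern has used all $n$ changes and belongs to $E$.

If only finitely many $y$ are ever exhausted, then $[c]_E$ is $2r$-c.e. Otherwise we claim that $xEc$ if and only if some $y$ is exhausted at stages $s_1<\dots<s_n$ such that $s_1\ge x$ and $E_{s_i}(x,c)=1$ for all $i$.

If $xEc$, any sufficiently large exhausted $y$ works. Conversely, given such a $y$, transitivity shows that $(x,y)$ has the same pattern as $(y,c)$. So $xEy$ and $yEc$. This proves the claim, and $[c]_E$ is c.e. in this case.

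For the second statement, a set is $2r$-c.e. exactly when it has a computable approximation in which each argument has value $1$ on at most $r$ intervals of stages. The intersection of two unions of at most $r$ intervals is a union of at most $2r-1$ intervals. ∎

**Proof of the nonexistence statements in Theorem A.** We check the product hypothesis of Proposition 3.2. Lemma 3.3 gives it for A(4) when $m\ge4\lfloor n/2\rfloor-2$, and hence for $\gamma=2,3$ in A(1).

In the remaining cases it suffices that $\Gamma$ is closed under intersection. This is clear for the c.e. and $\omega$-c.e. sets. For $\gamma=\omega^\beta$ with $\beta\ge1$, multiply the two approximations. Keep the counter at $\gamma$ until both first have value $1$. From then on both counters are below $\gamma$, and we use their natural sum. This sum is below $\omega^\beta$ and is strictly monotone in each argument. ∎

Taking $\Gamma=\Delta^0_2$ in Proposition 3.2 also recovers [3, Theorem 5.1].

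## 4. Mutually dark pairs with a supremum

We construct $R,S$ so that every upper bound in the given level has empty matching. The idea is that the product of two classes can change more often than either class. Section 4.1 isolates the counting, and Sections 4.2 and 4.3 give the construction.

### 4.1. Strategies

Let $\Gamma\subseteq\Gamma'$ be two $\Sigma$-levels or two $\Pi$-levels. Let their ordinals be $\gamma,\gamma'$ and their common initial value be $\varepsilon$. Assume $\gamma\ge2+\varepsilon$.

A *position* is one of $(1,1),(0,1),(1,0)$. Its *value* is the product of its coordinates. A *strategy* is an algorithm that assigns to each sequence $\gamma'>\eta_1>\dots>\eta_k$, with $k\ge0$, a position $p_k$ and a counter for each coordinate. Along every such sequence we require:

* **(S1)** The value of $p_0$ is $1-\varepsilon$, and the values of $p_0,p_1,\dots$ alternate.
* **(S2)** Regard each coordinate as having value $\varepsilon$ and counter $\gamma$ before $p_0$. Its counter never increases, and decreases whenever the coordinate changes.
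* **(S3)** A coordinate equal to $1$ has a positive counter. A coordinate equal to $0$ in all of $p_0,\dots,p_k$ has counter at least $2$.

**Lemma 4.1.** A strategy exists in each of the following cases.

(a) $\Gamma=\Sigma^{-1}_n$ and $\Gamma'=\Sigma^{-1}_m$, where $n\le m<4\lfloor n/2\rfloor-2$.

(b) $\Gamma=\Gamma'=\Sigma^{-1}_a$, where $\gamma\ge4$ is a successor.

(c) $\Gamma=\Gamma'=\Sigma^{-1}_a$, where $a$ is standard and $\gamma$ is a limit but not a power of $\omega$.

(d) $\Gamma=\Gamma'=\Pi^{-1}_a$, where $\gamma\ge3$.

*Proof.* A counter will change only when its coordinate does. In (a)–(c), put $p_k=(1,1)$ for even $k$. A *round* consists of moves $k$ and $k+1$ with $k$ odd. In a round, one chosen coordinate goes to $0$ and then back to $1$.

(a) Let $r=\lfloor n/2\rfloor$. Only moves $k\le m\le4r-3$ occur. Use the first coordinate in the first $r-1$ rounds, and the second afterwards. Counting $p_0$, the first changes at most $2r-1$ times and the second at most $2r$ times. Let each counter be $n$ minus the number of changes of its coordinate. A coordinate equal to $1$ has changed at most $2r-1<n$ times, so (S3) holds.

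(b) Write $\gamma=\xi+1$. Use the first coordinate in the first round only, giving it counters $3,2,1$ at $p_0,p_1,p_2$. Give the second coordinate counter $\xi$ at $p_0$, and counter $\eta_{k-1}$ at each move $k\ge3$. This works because $\eta_2<\eta_1\le\xi$ and $\eta_{k-1}>\eta_k\ge0$.

(c) By Cantor normal form, $\gamma=\xi+\omega^\beta$ with $\beta\ge1$ and $\xi\ge\omega^\beta$. Give both coordinates counter $\xi$ at $p_0$. In the round beginning with move $k$, use the first coordinate if $\eta_k\ge\xi$, and the second otherwise.

When the second coordinate changes at a move $l$, give it counter $1+\eta_l<\xi$. When the first changes at move $l$, give it counter $2+\delta$ if $\eta_l=\xi+\delta$, and counter $1$ if $\eta_l<\xi$. Here $2+\delta<\omega^\beta\le\xi$, and the counter $1$ can occur only at the last change of that coordinate. So both counters decrease and remain positive. They are computable because $a$ is standard and notations for finite ordinals are recognizable.

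(d) Put $p_0=(0,1)$ and $p_1=(1,1)$, giving the first coordinate counters $2$ and $1$. At every move $k\ge2$, change the second coordinate and give it counter $\eta_{k-1}>0$. ∎

**Proposition 4.2.** If a strategy exists, there are mutually dark $R,S$, both properly in $\Gamma$, with supremum $R\oplus S$ in $\Gamma'$.

### 4.2. The construction

Let $(G_e)$ list the binary relations in $\Gamma'$, and let $(H_e)$ list those in the dual of $\Gamma$. We meet the following requirements.

* $P_e^R$: $W_e^S$ is not an infinite transversal of $R$.
* $Q_e^R$: $R\ne H_e$.
* $P_e^S$ and $Q_e^S$: the same, with $R$ and $S$ interchanged.
* $D_{e,c,d}$: there is $b$ such that at least one of $bRc$ and $bSd$ holds, and $(b,b)\in G_e$ if and only if exactly one holds.

Order them effectively as $N_0,N_1,\dots$, giving $D_{e,c,d}$ an index greater than $c$ and $d$. As usual, $W^X_{e,s}$ contains only numbers below $s$ and queries only pairs of numbers below $s$.

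A *cell* is a set $\{2k,2k+1\}$. For an equivalence relation $E$ and an even $b$, its *cut* $E^b$ is the equivalence relation given by
$$xE^by\iff xEy\ \text{ and }\ (x,y<b\text{, or }x,y\text{ lie in the same cell}).$$

Start with $R_0=S_0$ equal to equality, and with all requirements *idle*. At stage $s+1$, the highest-priority requirement that is idle or asks to act does so, and all lower-priority requirements become idle. An idle requirement that acts at stage $s+1$ starts a *run* with *base* $b=2s$. The run lasts until that requirement is made idle again.

Thus different runs have different bases, the bases of the current runs increase with the index, and every base of $N_i$ is at least $2i$.

A run with base $b$ acts as follows. A relation not mentioned is unchanged, and the $S$-versions of $P$ and $Q$ are symmetric.

**$P_e^R$.** At the start it changes nothing. It acts at most once more in this run. It asks to do so if there are $u,v\in W_{e,s}^{S_s}$ such that:

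* $u,v\ge b$, and they lie in different cells;
* no element of $[u]_{R_s^b}$ is $R_t$-equivalent to an element of $[v]_{R_s^b}$ for any $t\le s$.

It then takes the least such pair and lets $R_{s+1}$ be $R_s^b$ with these two classes merged.

**$Q_e^R$.** It acts at the start, and asks to act whenever $R_s(b,b+1)=H_{e,s}(b,b+1)$. It lets $R_{s+1}$ be $R_s^b$, modified on the cell $\{b,b+1\}$ so that
$$R_{s+1}(b,b+1)=1-H_{e,s}(b,b+1).$$

**$D_{e,c,d}$.** At the start it plays $p_0$. After playing $p_{k-1}$, it asks to act when $G_{e,s}(b,b)$ equals the value of $p_{k-1}$. It then lets $\eta_k$ be the current counter of $G_e$ at $(b,b)$ and plays $p_k$. By (S1), $\gamma'>\eta_1>\eta_2>\cdots$.

To play $(i,j)$, it lets $R_{s+1}$ be $R_s^b$, with $b$ added to the class of $c$ if $i=1$. Likewise it lets $S_{s+1}$ be $S_s^b$, with $b$ added to the class of $d$ if $j=1$. Inductively, only a $Q$-run with base $b$ can make $b$ and $b+1$ equivalent, so here $b$ is a singleton in both cuts.

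### 4.3. Verification

We argue for $R$; the arguments for $S$ are the same. A pair *rises* when it becomes equivalent and *falls* when it ceases to be equivalent. Inspection of the actions gives two facts.

**(F1)** Numbers $\ge2s$ are singletons in $R_s$. An action with base $b$ changes nothing on $[0,b)$. In particular, the relation on $[0,b)$ is constant during a run with base $b$. After a requirement acts at stage $s+1$, nothing changes on $[0,2s+2)$ until it or a higher-priority requirement acts again.

**(F2)** A pair $z<w$ can rise in only three ways:

1. It is the cell of a $Q^R$-run, and that run acts.
2. The number $w$ is the base of a $D_{e,c,d}$-run, $z$ is equivalent to $c$ at the start of that run, and that run acts.
3. A $P^R$-run with base at most $z$ acts. In this case the pair is not a cell and has never been equivalent before.

Each run acts finitely often, because $H_e$ converges and the $\eta_k$ decrease. By induction, each requirement has a final run and acts finitely often. By (F1), $R_s$ and $S_s$ converge to equivalence relations $R$ and $S$. The last action of a final run is preserved, so all $Q$- and $D$-requirements are met.

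**Claim 1.** $R\in\Gamma$.

*Proof.* Say that a pair $z\le w$ is *born* at stage $\lfloor w/2\rfloor+1$. Approximate $R(z,w)$ by $\varepsilon$, with counter $\gamma$, before birth, and by $R_s(z,w)$ from birth on. At birth we can decide which of the following cases applies.

*The pair is diagonal, or is a cell that is not the cell of a $Q^R$-run.* Its value is constant from birth, so there is at most one change.

*The pair is the cell of a $Q_e^R$-run.* Cuts preserve equivalence within cells, so its value changes only when that run acts. It is then set to $1-H_{e,s}(z,w)$. Since $\varepsilon=1-H_{e,0}(z,w)$, each change follows a new change of $H_e$. We copy the counter of $H_e$ at these actions.

*The pair is as in (F2)(2).* During the run its value is the first coordinate of the current position, and we use that coordinate's counter. Suppose the run ends. If the pair has ever been equivalent, (F2) shows that it never rises again, so at most one fall remains. If it has never been equivalent, at most one rise and one fall remain. In both cases (S3) leaves a sufficient counter.

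*Any other pair.* It can rise only by (F2)(3), hence at most once. Its approximation changes at most $2+\varepsilon\le\gamma$ times. ∎

**Claim 2.** Let $b$ be the base of a final run, and let $K\subseteq[b,\infty)$ be a cell. The odd element of $K$ is never equivalent to a number below $b$. The numbers below $b$ that are at some stage equivalent to the even element of $K$ all lie in one $R$-class.

*Proof.* A pair $z<b\le w$ cannot rise before this final run starts. From then on all actions have base at least $b$, so the pair can rise only by (F2)(2). Thus $w$ is even and is the base of a unique $D$-run. All the numbers $z<b$ in question are equivalent to each other at the start of that run. By then the relation on $[0,b)$ is final. ∎

In particular, there are arbitrarily large $b$ such that $b+1$ is inequivalent to every number below $b$. So $R$ is infinite.

**Claim 3.** Each $P_e^R$ is met.

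*Proof.* Let its final run have base $b$. If this run merges the classes of $u$ and $v$, then (F1) preserves both the merge and the computations. So $W_e^S$ is not a transversal.

Suppose it never merges, and that $W=W_e^S$ is an infinite transversal. Choose distinct $u_1,u_2\in W$ above $b$, and put $B_i=[u_i]_{R^b}$. These sets have at most two elements each and lie in different $R$-classes. Choose a base $b'>\max(B_1\cup B_2)$ of a final run, and choose $v\in W$ with $v\ge b'$.

By Claim 2, one of the two sets, say $B_1$, has no element that is ever equivalent to an element of the cell of $v$. For all large $s$ we have $[u_1]_{R_s^b}=B_1$ and $u_1,v\in W_{e,s}^{S_s}$. So the requirement asks to act at all large stages, and eventually merges. This is a contradiction. ∎

Thus $R,S$ are mutually dark and properly in $\Gamma$. Let $U\in\Gamma'$ be an upper bound, with matching $M$. Then $M=G_e$ for some $e$. If $(c,d)\in M$, requirement $D_{e,c,d}$ contradicts $(*)$. Hence $M=\emptyset$ and $R\oplus S\le U$. This proves Proposition 4.2. ∎

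### 4.4. The level $\Pi^{-1}_2$

Here we use the same system of runs, without cuts and without $Q$-requirements. Now $(G_e)$ lists the $\Pi^{-1}_2$ binary relations.

A $P_e^R$-run with base $b$ waits for distinct $u,v\in W_{e,s}^{S_s}$ whose $R_s$-classes miss $[0,b)$. It merges those classes and stops. The $P_e^S$-runs are symmetric.

A $D_{e,c,d}$-run with base $b$ acts at most three times:

1. At the start, it adds $b$ to the $S$-class of $d$.
2. On seeing $G_{e,s}(b,b)=0$, it merges the $R$-classes of $b$ and $c$.
3. On subsequently seeing $G_{e,s}(b,b)=1$, it removes $b$ from its $S$-class and makes it a singleton.

Fact (F1) still holds by induction: just before the second action, the $R$-class of $b$ meets $[0,b+2)$ only in $b$. So the construction converges. After the third action $G_e(b,b)$ cannot change, and therefore each $D$-requirement is met.

If $b$ is the base of a final run, neither that run nor a later one makes $b+1$ equivalent to a number below $b$. Thus $R,S$ are infinite. An infinite transversal has two elements whose classes miss $[0,b)$, and this is visible at all large stages. Hence each $P$-requirement is met.

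The relation $R$ only grows, so it is c.e. and lies in $\Pi^{-1}_2$. A pair falls in $S$ only when it contains the base $b$ of a current $D$-run that takes its third action. Throughout the run up to that action, the class of $b$ contains $d<b$, so no $P$-action has involved that class. Pairs rise in $S$ only at birth or through $P$-actions. Hence a falling pair has been equivalent ever since its birth.

The approximation to $S$ that is $1$ before birth therefore follows an initial part of the pattern $1,0,1$. So $S\in\Pi^{-1}_2$. As before, $(*)$ shows that $R\oplus S$ is the supremum in $\Pi^{-1}_2$.

Together with Section 3, Lemma 4.1 and Proposition 4.2, this proves Theorem A. ∎

## 5. Incomparable pairs with a supremum

### 5.1. A d.c.e. pair: proof of Theorem B(3)

We use domain $\omega\times\omega$, call $\{g\}\times\omega$ *column $g$*, and write $(g,k)+j=(g,k+j)$. A *parent function* is a partial map $p:\omega\to\omega\times\omega$ such that $p(g)$, when defined, lies in a column below $g$. Let $E_p$ be the equivalence relation generated by
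$$(g,j)\sim p(g)+j\qquad(g\in\operatorname{dom}p,\ j\in\omega).$$

Following parents takes each point to a unique normal form $(r,k)$ with $r\notin\operatorname{dom}p$. Two points are equivalent exactly when their normal forms agree. Consequently:

* Distinct points in one column are inequivalent.
* The relation on the columns below $g$ depends only on $p{\restriction}g$.
* Each translation $z\mapsto z+N$ reduces $E_p$ to itself. For large $N$ it misses any prescribed finite set of classes.

We build $R=E_p$ and $S=E_q$ from finite approximations to $p,q$, initially empty. Use the system of runs from Section 4.2, except that a run started at stage $s+1$ has base $b=s+1$. Whenever it acts, it deletes $p(g)$ and $q(g)$ for all $g>b$. Its only other changes are to $p(b)$ and $q(b)$. Put $w=(b,0)$. There are two kinds of requirements.

**Properness.** For each $H\in\Pi^{-1}_2$, one requirement ensures $R\ne H$. It keeps $p(b)=(0,0)$ while $H_s(w,(0,0))=0$, and keeps $p(b)$ undefined otherwise. It asks to act only when a change is needed. A symmetric requirement ensures $S\ne H$.

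**Small matchings.** There is a requirement for each $n\ge2$, each $n$-c.e. approximation $G$, and each list $(c_1,d_1),\dots,(c_n,d_n)$ of pairs of points. Its index is larger than the columns of all these points.

At the start of a run, it checks that the $c_i$ are pairwise $R_s$-inequivalent and the $d_i$ are pairwise $S_s$-inequivalent. If not, the run does nothing further. Otherwise it proceeds as follows, beginning with $i=1$:

1. Set $p(b)=c_i$ and $q(b)=d_i$. Wait for $G_s(w,w)=1$.
2. Delete $p(b)$. Wait for $G_s(w,w)=0$, and then return to step 1 with $i+1$.

Completing the first wait for $i=n$ would require $2n-1>n$ changes of $G$. So a final run that passes the check eventually waits forever at one of these steps.

Each run acts finitely often. Hence every requirement has a final run, $p$ and $q$ converge, and $R,S\notin\Pi^{-1}_2$.

*The relations are d.c.e.* Consider points $(h,k)$ and $(g,j)$ with $h<g$. An action with base below $g$ leaves them inequivalent, and one with base above $g$ does not affect them. So the pair can rise only through the run with base $g$.

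During that run the relation on lower columns is constant. The pair is equivalent exactly when $p(g)$ is defined and $p(g)+j$ is equivalent to $(h,k)$. The successive values of $p(g)$ are pairwise inequivalent, and each is held for a single interval. So the pair rises at most once. The same argument applies to $q$.

*The supremum.* Let $U$ be an $n$-c.e. upper bound, with matching $M$. Suppose $M$ contains pairs $(c_1,d_1),\dots,(c_n,d_n)$ with the $c_i$ pairwise $R$-inequivalent. Then the $d_i$ are pairwise $S$-inequivalent. The final run for this list and an approximation to $M$ passes its check, because the lower columns are already final when it starts. Waiting forever at either step contradicts $(*)$.

Thus $M$ involves fewer than $n$ classes of $R$. Precompose the reduction $R\le U$ with a translation that misses these classes. The new matching is empty, so $R\oplus S\le U$.

*Incomparability.* If $R\le S$ or $S\le R$, the larger relation would be a d.c.e. upper bound whose matching involves infinitely many classes. We have just excluded this. Finally, suppose a set $A$ witnesses $R\le_F S$. A translation missing the finitely many classes that meet $\overline A$ reduces $R$ to $R{\restriction}A$, so $R\le S$. The case $S\le_F R$ is symmetric. ∎

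### 5.2. The other levels

For $|a|=1$, take incomparable light c.e. relations with a supremum among the c.e. relations [2]. Neither is computable, since a computable relation reduces to every light relation. So both are properly $\Sigma^{-1}_1$.

For $|a|\ge3$ we adapt [1, Theorem 2.8]. By [3, Theorem 3.2], there is a dark, properly $\Sigma^{-1}_a$ relation $E$ all of whose classes are finite. Let $F$ have two classes, the halting set and its complement. Then $F\in\Pi^{-1}_2\subseteq\Sigma^{-1}_a$. Put
$$R=E\oplus F,\qquad S=E\oplus\mathrm{Id}_3,\qquad T=E\oplus\mathrm{Id}_1\oplus F.$$
All three are dark and properly $\Sigma^{-1}_a$, and $R,S\le T$.

Let $U$ be any upper bound of $R,S$, and fix $f:F\le U$ and $g:S\le U$. At most two $S$-classes are sent by $g$ into classes met by $f$. Since all $S$-classes are computable, any permutation of finitely many of them is induced by a computable self-reduction. We may therefore assume that these classes are among two fixed classes of $\mathrm{Id}_3$. Then $f$ and the restriction of $g$ to the other classes give $T\le U$. So $T$ is a supremum among all equivalence relations.

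We have $R\not\le S$ because $R$ has a noncomputable class. If $S\le R$, then $T\le R$. But $R$ reduces to the relation obtained from $T$ by merging its $\mathrm{Id}_1$-class with another class. This contradicts Lemma 3.1.

This proves B(1) and the "if" direction of B(2).

### 5.3. Incomparable d.c.e. relations have no supremum in $\Delta^0_2$

**Lemma 5.1.** A finite d.c.e. equivalence relation is computable.

*Proof.* Fix representatives $c_1,\dots,c_k$ of its classes. Speed up a d.c.e. approximation so that its $s$th term is an equivalence relation on $[0,s]\cup\{c_1,\dots,c_k\}$ with exactly one $c_i$ in each class. This gives a computable sequence of colourings $\chi_s:[0,s]\to\{1,\dots,k\}$ such that:

1. The colour of $x$ converges to the index of its class.
2. A number never returns to a colour it has left.
3. Two numbers that have had the same colour, and later different colours, never have the same colour again.

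Call $(i,j)$, with $i\ne j$, *frequent* if infinitely many numbers have colour $i$ at some stage and colour $j$ later. Passing to a computable subsequence $\chi_{t(s)}{\restriction}[0,s]$ preserves (1)–(3) and creates no new frequent pair. Choose a computable sequence satisfying (1)–(3) with the fewest frequent pairs. If there are none, then $\chi_x(x)$ is correct for almost all $x$, and we are done.

Otherwise, by (2), there is a largest $m\ge1$ such that infinitely many numbers change colour at least $m$ times. Discarding finitely many numbers, we obtain $i\ne j$ and an infinite c.e. set $Y$ whose members change colour exactly $m$ times, the last time from $i$ to $j$. So $(i,j)$ is frequent. For $y\in Y$, let this last change occur between stages $s(y)$ and $s(y)+1$. Note that $s(y)\ge y$.

Call $x$ *certified at $t$* if some $y$ enumerated into $Y$ by time $t$ satisfies
$$x\le s(y)<t\qquad\text{and}\qquad\chi_{s(y)}(x)=\chi_{s(y)+1}(x)=i.$$
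Since $y$ keeps colour $j$ forever, (3) shows that such an $x$ never has colour $j$ from stage $t$ on.

Every number with final colour $i$ is certified at all large $t$. Every other number has a colour different from $i$ at all large $t$. We can therefore compute an increasing sequence $t(s)$ such that every $x\le s$ with $\chi_{t(s)}(x)=i$ is certified at $t(s)$. In this subsequence $(i,j)$ is not frequent, contradicting minimality. ∎

The next proof combines Lemma 5.1 with the diagonalization used in [3, Theorem 5.1] and in [1].

**Proposition 5.2.** If d.c.e. relations $R,S$ have a supremum $T$ in $\Delta^0_2$, they are comparable.

*Proof.* By Lemma 5.1, a finite d.c.e. relation is equivalent to some $\mathrm{Id}_k$, and so is comparable with every d.c.e. relation. Assume therefore that $R,S$ are infinite.

Choose $\emptyset'$-computable surjections $\rho,\sigma:\omega\to\omega$ with kernels $R,S$. For a partial injection $\pi$, put
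$$\nu_\pi(2x)=\pi(\rho(x)),\qquad\nu_\pi(2x+1)=\sigma(x).$$
If $\pi$ is a permutation, the kernel $U_\pi$ of $\nu_\pi$ is an upper bound of $R,S$.

Using $\emptyset'$, try to build a permutation by finite extensions. At step $e$, given a finite injection $p$, search for one of the following:

* an input on which $\varphi_e$ diverges;
* a finite injection $q\supseteq p$ and numbers $u,v$ such that $\nu_q(\varphi_e(u))$ and $\nu_q(\varphi_e(v))$ are defined, and are equal if and only if $(u,v)\notin T$.

In the second case replace $p$ by $q$. Then extend $p$ so that $e$ lies in its domain and range.

If every search halted, we would obtain a $\Delta^0_2$ upper bound to which $T$ does not reduce. So some search does not halt. For its $p$ and $e$, the function $\varphi=\varphi_e$ is total and reduces $T$ to $U_\pi$ for *every* permutation $\pi\supseteq p$.

The range of $\varphi$ cannot contain both some $2x$ with $\rho(x)\notin\operatorname{dom}p$ and some $2y+1$ with $\sigma(y)\notin\operatorname{ran}p$. Otherwise one extension of $p$ would identify these two numbers and another would not. By symmetry, assume that $\rho(x)\in\operatorname{dom}p$ whenever $2x\in\operatorname{ran}\varphi$.

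Let $A=\{u:\varphi(u)\text{ is even}\}$. Then $T{\restriction}A$ is finite and reduces to $R$, so it is computable by Lemma 5.1. Hence the finite-valued function $j(u)=p(\rho(\varphi(u)/2))$ is computable on $A$. For each of its values $j$, fix $y_j$ with $\sigma(y_j)=j$.

Define $h(u)=y_{j(u)}$ for $u\in A$, and $h(u)=(\varphi(u)-1)/2$ otherwise. Then $h$ is computable and $\sigma\circ h=\nu_p\circ\varphi$, so $h$ reduces $T$ to $S$. Therefore $R\le S$. ∎

This proves the "only if" direction of B(2) and completes the proof of Theorem B.

Only A(1) at limit ordinals uses a hypothesis on the notation. We have not determined the answer for nonstandard notations of limit ordinals.
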